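\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}

\centerline{\Large \bf Limits on a Light $Z'$ Boson}
\vskip 0.3cm
\centerline{\Large \bf whose Mass Comes from Higgs Doublets}

\vskip 1.5cm

\centerline{Abstract}
\vskip 0.3cm

\noindent
Models in which an extra U(1)$'$ is broken only by Higgs doublets are studied for any number of doublets and any Higgs potential. An inequality is derived which shows that a light $Z'$ boson of this kind must deplete the signal of the 125 GeV Higgs boson, however the scalars mix. For $m_{Z'}\le 60$ GeV, present data then require a second neutral scalar below 380 GeV, whatever the charges. The inequality is applied to the $Z'$ boson of Foot, He, Lew and Volkas, with their discrete symmetry dropped and the $\mu$--$\tau$ mixing left arbitrary. Only one corner of this class of models survives: vector-like $L_\mu-L_\tau$ with $m_{Z'}<0.4$ GeV, $m_{Z'}/g'<190$ GeV, flavour-changing couplings below $4\times10^{-5}g'$, and at least three doublets. An explicit model in this corner essentially saturates the inequality.

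\end{titlepage}

The gauge group $G_{SM}={\rm SU(3)}_c\otimes{\rm SU(2)}_L\otimes{\rm U(1)}_Y$ of the Standard Model (SM) may be accompanied by a further U(1)$'$ with a light gauge boson. The $Z'$ mass is usually supplied by a scalar singlet, whose vacuum expectation value (VEV) can be raised until every effect disappears. Foot, He, Lew and Volkas (FHLV) \cite{fhlv} proposed a more predictive alternative. They asked that anomalies cancel among the SM fermions alone, and that U(1)$'$ be broken only by multiplets which also break the electroweak group and have Yukawa couplings. This led them to a $Z'$ acting on the second and third lepton generations. For three Higgs doublets and a discrete symmetry, they excluded $m_{Z'}\le0.5$ GeV and $m_{Z'}>m_\tau-m_\mu$. They left open some windows near 1 GeV, all models without the discrete symmetry, and an axial version of $L_\mu-L_\tau$.

The windows have since been closed: the $\tau$ decay limits of Ref.~\cite{acds} exclude a purely off-diagonal $Z'$ with weak-scale breaking. Small $\mu$--$\tau$ mixing has been studied in models that also contain a singlet \cite{heeck}. For doublets alone and no mixing, Ma, Roy and Roy \cite{mrr} observed that the weak scale sets a lower bound on the contribution of a heavy $Z'$ to the muon anomalous magnetic moment $a_\mu$.

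Higgs decays give further information \cite{darkz}. Lou, Nomura, Xu and Yagyu \cite{lou} showed, for two doublets and flavour-universal charges, that $h\to Z'Z'$ is unsuppressed when $h$ has SM couplings, and they excluded the minimal model. With more doublets this decay can be cancelled by scalar mixing, and we know of no bound that allows for such cancellations. In this paper we find the least price at which the cancellation can be had. We then use the result to treat the whole class of models suggested by FHLV, at every $Z'$ mass.

The class is defined by three conditions.

\vskip .3cm
\noindent
(a) The weak eigenstates $\ell_{2L},e_{2R}$ have U(1)$'$ charge $+1$, and $\ell_{3L},e_{3R}$ have charge $-1$. All other fermions are neutral. The muon and tau are arbitrary unitary mixtures of these states, separately for each chirality. The electron does not mix.

\vskip .3cm
\noindent
(b) The scalars are any number of doublets $\phi_i\sim(1,2)(1)$ with charges $|q_i|\le2$, the range that Yukawa couplings permit. The renormalizable potential is arbitrary and may violate CP. Doublets with $q_i=0$ supply at least a tenth of $v^2=(246.2\ {\rm GeV})^2$, which says only that the top Yukawa coupling is below about 3.

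\vskip .3cm
\noindent
(c) Kinetic and mass mixing of the gauge bosons are allowed, but the $Z'$ couplings that they induce for $\nu_e$, $e_L$ and $e_R$ are at most $5\%$ of the coupling to a unit charge.

\vskip .3cm
\noindent
Like FHLV, we work at lowest order and neglect the exchange of physical scalars in leptonic observables. We take the 125 GeV signal to be due to a single state $h$. Each experimental limit is imposed separately, at two standard deviations or at its published confidence level.

Write $\langle\phi_i^0\rangle=vn_i/\sqrt2$, where $n$ is a complex unit vector, and define
\begin{equation}
\bar q=\sum_i q_i|n_i|^2,\qquad
\sigma^2=\sum_i(q_i-\bar q)^2|n_i|^2,\qquad
f=\sigma v,\qquad g'=\frac{m_{Z'}}{f}.
\end{equation}
Without gauge boson mixing, $g'$ is the U(1)$'$ coupling constant ($ea/c_W$ in the notation of FHLV). Condition (b) gives
\begin{equation}
\sigma^2\le3.6,\qquad f<468\ {\rm GeV},\qquad
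\xi\equiv\frac{v^2}{2f^2}>0.138 .
\label{weak}
\end{equation}
As shown in the appendix, the $Z'$ interacts with the three lepton generations through
\begin{equation}
{\cal L}=-g'Z'_\alpha\left[\overline\nu_L\gamma^\alpha(T_L+b_\nu)\nu_L
+\overline e_L\gamma^\alpha(T_L+b_L)e_L
+\overline e_R\gamma^\alpha(T_R+b_R)e_R\right].
\label{int}
\end{equation}
The $b$'s are flavour-blind numbers with $b_R-b_L=b_\nu$, and by (c) none exceeds $0.05$ in magnitude. The matrices $T_{L,R}$ act on $(\mu,\tau)$ and have eigenvalues $\pm1$:
\begin{equation}
T_{L,R}=\begin{pmatrix}c_{L,R}&s_{L,R}\\ s^*_{L,R}&-c_{L,R}\end{pmatrix},
\qquad c_{L,R}^2+|s_{L,R}|^2=1,\qquad s^2\equiv|s_L|^2+|s_R|^2 .
\end{equation}
Vector-like $L_\mu-L_\tau$ \cite{lmlt} has $c_L=c_R=\pm1$, and the axial version has $c_L=-c_R=\pm1$. The FHLV model has $|s_L|=1$ if its discrete symmetry is exact and $|s_L|\ge0.46$ if that symmetry is spontaneously broken.

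We will show that any model in this class which agrees with experiment has the following properties.

\vskip .3cm
\noindent
(1) $m_{Z'}<0.4$ GeV and $m_{Z'}/g'<190$ GeV.

\vskip .2cm
\noindent
(2) The couplings are those of vector-like $L_\mu-L_\tau$, with $s<4\times10^{-5}$.

\vskip .2cm
\noindent
(3) Doublets of positive, negative and zero charge all have VEVs (provided $m_{Z'}\gtrsim10^{-12}$ eV).

\vskip .2cm
\noindent
(4) If tree-level unitarity holds, there is a second neutral scalar lighter than 380 GeV.

\vskip .3cm

We begin with the Higgs sector. This part of the argument holds for {\it any} U(1)$'$ broken only by doublets, with any charges and any gauge boson mixing. For complex vectors let $x\cdot x'\equiv{\rm Re}\,x^\dagger x'$. In the unitary gauge,
\begin{equation}
\phi^0=\frac{1}{\sqrt2}\Big(vn+\sum_jh_jo_j\Big),
\end{equation}
where $h_j$ are the physical neutral scalars, with masses $m_j$, and the $o_j$ are orthonormal. Let $G$ be the real diagonal matrix of couplings of the mass eigenstate $Z'$ to the $\phi_i^0$. The scalar kinetic terms contain $Z'^2|G\phi^0|^2$, so that $m_{Z'}=v|Gn|$ and
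\begin{equation}
{\cal L}\supset\sum_j\frac{h_j}{v}\left(2\kappa_jm_W^2W^+_\alpha W^{-\alpha}
+y_jm_{Z'}^2Z'_\alpha Z'^\alpha\right),
\end{equation}
where
\begin{equation}
\kappa_j=o_j\cdot n,\qquad y_j=o_j\cdot y,\qquad y\equiv\frac{G^2n}{|Gn|^2}.
\end{equation}
The Goldstone directions are spanned by the vectors with components $in_i$ and $iq_in_i$. Both $n$ and $y$ are orthogonal to these, and can therefore be expanded in the $o_j$. Since $n\cdot y=1$, we have
\begin{equation}
\sum_j\kappa_j^2=1,\qquad\sum_j\kappa_jy_j=1,\qquad
\sum_jy_j^2=K\equiv\frac{|G^2n|^2}{|Gn|^4}\le\frac{v^2\max_iG_{ii}^2}{m_{Z'}^2}.
\label{sums}
\end{equation}
The first two relations are sum rules of a familiar type \cite{sumrules}. The third limits how much of the second can be carried by scalars other than $h$. Indeed, the Cauchy--Schwarz inequality for the sum over $j\ne h$ gives $(1-\kappa_hy_h)^2\le(1-\kappa_h^2)(K-y_h^2)$, which is the same as
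\begin{equation}
(\kappa_h-y_h)^2\le(K-1)(1-\kappa_h^2).
\label{cs}
\end{equation}

For $m_{Z'}<m_h/2$ the width for $h\to Z'Z'$ is $y_h^2\Gamma_*$, where (see, for example, Ref.~\cite{lou})
\begin{equation}
\Gamma_*=\frac{m_h^3}{32\pi v^2}\,(1-4\zeta+12\zeta^2)\sqrt{1-4\zeta},
\qquad\zeta=\frac{m_{Z'}^2}{m_h^2}.
\label{gstar}
\end{equation}
The prefactor is 321 MeV, about 80 times the SM Higgs width. Let $\Gamma_0$ be the width of $h$ into standard channels, let $\gamma=\Gamma_0/\Gamma_*$, and let $B_{\rm new}$ be the branching ratio into all other channels.

Production cross sections and partial widths are quadratic in the Higgs couplings. The on-shell rates in standard channels are therefore unchanged if we multiply every coupling by $\sqrt{1-B_{\rm new}}$ and discard the new channels. Provided the new decays are not mistaken for standard ones, a fit that ignores them measures the $hWW$ coupling
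\begin{equation}
\tilde\kappa^2\equiv\kappa_h^2(1-B_{\rm new})\le\frac{\kappa_h^2}{1+y_h^2/\gamma}.
\label{kt}
\end{equation}
From Eq.~(\ref{cs}) and a second use of the Cauchy--Schwarz inequality,
\begin{equation}
\kappa_h^2\le\left(|y_h|+\sqrt{(K-1)(1-\kappa_h^2)}\right)^2
\le(K-1+\gamma)\left(1-\kappa_h^2+\frac{y_h^2}{\gamma}\right).
\end{equation}
Hence $(K+\gamma)\kappa_h^2\le(K-1+\gamma)(1+y_h^2/\gamma)$, and Eq.~(\ref{kt}) gives our central result,
\begin{equation}
1-\tilde\kappa^2\ \ge\ \frac{1}{K+\gamma}.
\label{main}
\end{equation}
The number $K$ depends on the gauge couplings and VEVs, but not on the scalar mixing angles. Mixing can thus suppress $h\to Z'Z'$ only at the cost of a definite reduction in the $hWW$ coupling. [If singlets are added and the doublets supply a fraction $p$ of $m_{Z'}^2$, the second sum in Eq.~(\ref{sums}) becomes $p$. The same steps then give $1-\tilde\kappa^2\ge p^2/(K+\gamma)$, with $K=\sum_jy_j^2$.]

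ATLAS finds $\kappa_V=1.035\pm0.031$ in a two-parameter fit, and $\kappa_W=1.05\pm0.06$ when the other couplings, including the loop-induced ones, are left free \cite{atlas}. We use the weaker limit, $\tilde\kappa>0.93$. We also take $\Gamma_0<10$ MeV, in line with the measured total width of $3.9^{+2.7}_{-2.2}$ MeV \cite{cms}. For $m_{Z'}\le60$ GeV, Eq.~(\ref{gstar}) gives $\Gamma_*>60$ MeV, so that $\gamma<1/6$ and
\begin{equation}
K>7.23\qquad(m_{Z'}\le60\ {\rm GeV}).
\label{K}
\end{equation}

There are two consequences. The first is independent of the charges. We show in the appendix that tree-level unitarity requires
\begin{equation}
\sum_jy_j^2m_j^2\le\frac{16\pi}{3}v^2=(1008\ {\rm GeV})^2 .
\label{unit}
\end{equation}
Equation~(\ref{kt}) gives $y_h^2\le\gamma(\tilde\kappa^{-2}-1)<0.03$. The lightest neutral scalar $S$ other than $h$ therefore obeys
\begin{equation}
m_S\le\frac{1008\ {\rm GeV}}{\sqrt{K-y_h^2}}<380\ {\rm GeV}
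\qquad(m_{Z'}\le60\ {\rm GeV}).
\label{ms}
\end{equation}

For the second consequence we return to the class (a)--(c). In the appendix we describe $Z$--$Z'$ mixing by an angle $\psi$, and show that $|\sin\psi|<0.008\,\sigma$ and
\begin{equation}
\sqrt K\le\frac{2+|\bar q|}{\sigma}+|\sin\psi|,\qquad
b_\nu=\bar q+\sigma\sin\psi .
\label{Ksig}
\end{equation}
With Eq.~(\ref{weak}) and (c), the second relation gives $|\bar q|<0.08$. The first relation and Eq.~(\ref{K}) then give $\sigma<0.78$. Repeating the step gives $|\bar q|<0.055$ and $\sigma<0.77$, that is,
\begin{equation}
f<190\ {\rm GeV},\qquad\xi>0.84\qquad(m_{Z'}\le60\ {\rm GeV}).
\label{strong}
\end{equation}
The minimum strength $1/f^2$ of the $Z'$ interaction is six times larger than the gauge boson masses alone would imply. This is what allows the constraints below to work when the $\mu$--$\tau$ mixing is small.

We next show that $\tau$ decays force the mixing to be tiny at every mass. Suppose first that $m_{Z'}\le1.6$ GeV, and put $r=m_\mu/m_\tau$ and $z=m_{Z'}^2/m_\tau^2$. The two-body width is \cite{acds}
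\begin{eqnarray}
\Gamma(\tau\to\mu Z')&=&\frac{m_\tau^3}{32\pi f^2}
\Big\{s^2\big[(1-r^2)^2+z(1+r^2)-2z^2\big]-12rz\,{\rm Re}(s_Ls_R^*)\Big\}\nonumber\\
&&\times\sqrt{[(1-r)^2-z][(1+r)^2-z]} .
\end{eqnarray}
Since $2\,{\rm Re}(s_Ls_R^*)\le s^2$, the expression in braces is at least $s^2[(1-r)^2-z][(1+r)^2+2z]$. Dividing by the measured width $\Gamma_\tau=2.27\times10^{-12}$ GeV, we find
\begin{eqnarray}
&B(\tau\to\mu Z')\ge6.8\times10^5\left(\dfrac{190\ {\rm GeV}}{f}\right)^2s^2F(z),&
\label{two}\\
&F(z)=[(1-r)^2-z]^{3/2}\,[(1+r)^2-z]^{1/2}\,[(1+r)^2+2z].&\nonumber
\end{eqnarray}
The logarithmic derivative of $F$ is negative, and $F>0.030$ at $m_{Z'}=1.6$ GeV. The mere requirement $B\le1$ thus gives $s^2<5\times10^{-5}$, however the $Z'$ decays.

Suppose now that $m_{Z'}>1.6$ GeV. For three-body decays we neglect $m_\mu$ in the matrix elements. Let $k^2$ be the squared mass of the neutrino pair in $\tau\to\mu\nu_a\overline\nu_b$, and let $P=m_{Z'}^2/(m_{Z'}^2-k^2)$. Relative to $W$ exchange, the amplitudes for left- and right-handed muons are
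\begin{equation}
\delta_{a\tau}\delta_{b\mu}+\xi Ps_L(T_L)_{ab}
\qquad{\rm and}\qquad\xi Ps_R(T_L)_{ab}.
\end{equation}
Gauge boson mixing adds terms proportional to $\delta_{ab}$. These can only increase the rate summed over flavours, because both matrices above are traceless. Therefore
\begin{equation}
\frac{d\Gamma/dk^2}{(d\Gamma/dk^2)_{\rm SM}}-1\ \ge\
2\xi P|s_L|^2+2\xi^2P^2s^2\ \ge\ 2\xi|s_L|^2+2\xi^2s^2 .
\label{three}
\end{equation}
The last step is immediate below the pole, where $P\ge1$. Above the pole, $k^2\le(m_\tau-m_\mu)^2$ implies $|P|>10$, and the step follows from $\xi(|P|-1)>1$. The $Z'$ width merely rounds off the pole.

The measured ratio $g_\mu/g_e=1.0002\pm0.0011$ \cite{hflav} limits the excess rate to $0.005$. We allow $0.01$, to leave room for the neglected muon mass. Equations~(\ref{weak}) and (\ref{three}) then give $|s_L|^2<0.04$ and $s^2<0.27$, so that $|c_{L,R}|>0.85$.

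The $Z'$ thus has large diagonal couplings to muons of both chiralities, and it mediates $\tau\to3\mu$. We keep only the channels in which the two like-sign muons have opposite chirality, since these have no exchange interference. Their amplitudes are $\xi Ps_L(c_R+b_R)$ and $\xi Ps_R(c_L+b_L)$, with $|P|\ge1$. Allowing for the small $Z$ contribution given in the appendix, we obtain
\begin{equation}
B(\tau\to3\mu)\ge0.6\,\xi^2s^2\,B(\tau\to e\nu\overline\nu).
\end{equation}
With $B(\tau\to e\nu\overline\nu)=0.178$, the limit $B(\tau\to3\mu)<2.1\times10^{-8}$ \cite{belle3} gives $s^2<1.1\times10^{-5}$. For what follows it is enough that
\begin{equation}
s^2<10^{-4}\qquad\hbox{for every }m_{Z'}.
\label{ssmall}
\end{equation}
[Even without condition (c), Eqs.~(\ref{weak}), (\ref{two}) and (\ref{three}) give $|s_L|<0.2$ at every mass. Both versions of the FHLV model are therefore excluded for any gauge boson mixing.]

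Only the vector-like and axial cases remain, and we turn to $a_\mu$. The one-loop $Z'$ contribution \cite{leveille,acds} can be written
\begin{equation}
\Delta a_\mu=\frac{m_\mu^2}{4\pi^2f^2}\left(C_V^2I_V-C_A^2I_A+\delta\right),
\qquad C_{V,A}=\frac{(c_L+b_L)\pm(c_R+b_R)}{2},
\label{amu}
\end{equation}
where, with $\rho=m_\mu^2/m_{Z'}^2$,
\begin{equation}
I_V=\int_0^1\frac{x^2(1-x)}{1-x+\rho x^2}\,dx,\qquad
I_A=\int_0^1\frac{x(4-x)(1-x)+2\rho x^3}{1-x+\rho x^2}\,dx .
\end{equation}
The term $\delta$ comes from the graph with an internal tau. We show in the appendix that $|\delta|\le9s^2$ at every mass, so $|\delta|<10^{-3}$. The integrand of $I_A$ is a weighted mean of $x(4-x)$ and $2x$, which gives $1\le I_A\le5/3$. The prefactor in Eq.~(\ref{amu}) exceeds $7.8\times10^{-9}$ for $m_{Z'}\le60$ GeV, and exceeds $1.29\times10^{-9}$ in all cases. Experiment and the lattice-based SM prediction differ by $(38\pm63)\times10^{-11}$ \cite{gm2}, so we require
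\begin{equation}
-0.88\times10^{-9}<\Delta a_\mu<1.64\times10^{-9}.
\label{window}
\end{equation}

In the axial case $|C_V|<0.051$ and $|C_A|>0.974$, and the bracket in Eq.~(\ref{amu}) is below $-0.94I_A$. For $m_{Z'}\le60$ GeV this gives $\Delta a_\mu<-7.3\times10^{-9}$, which is twelve standard deviations from the measurement. Making $g'$ small does not help, because the longitudinal $Z'$ does not decouple. For $m_{Z'}>60$ GeV we have $I_A>1.66$ and $\Delta a_\mu<-2.0\times10^{-9}$, which is more than 3.7 standard deviations away. The axial case is excluded at every mass. (Axial models with additional fermions \cite{axial} lie outside our class.)

In the vector-like case $|C_V|>0.949$ and $|C_A|<0.026$, and the bracket exceeds $0.90I_V-0.003$. The function $I_V$ increases with $m_{Z'}$ and equals $0.246$ at $0.4$ GeV. Hence $\Delta a_\mu>1.70\times10^{-9}$ throughout the range $0.4\ {\rm GeV}\le m_{Z'}\le60$ GeV, in conflict with Eq.~(\ref{window}).

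For heavier bosons we use the trident process $\nu_\mu N\to\nu_\mu N\mu^+\mu^-$. When $m_{Z'}$ is above several GeV, its rate relative to the SM is \cite{trident}
\begin{equation}
R_{\rm tri}=\frac{(\frac12+s_W^2+d_L)^2+(s_W^2+d_R)^2}{(\frac12+s_W^2)^2+s_W^4},
\qquad d_{L,R}=\xi(c_L+b_\nu)(c_{L,R}+b_{L,R}),
\end{equation}
where $s_W^2=0.231$. Here $d_{L,R}>0.90\,\xi$, up to a shift of less than $0.003$ from $Z$ exchange. Equation~(\ref{weak}) gives $R_{\rm tri}>1.44$, while CCFR measured $0.82\pm0.28$ \cite{ccfr}. This excludes $m_{Z'}>60$ GeV, although in the least favourable case only by 2.2 standard deviations. Between several GeV and 60 GeV, Eq.~(\ref{strong}) gives $R_{\rm tri}>5$, and the exclusion is decisive. Together with Eqs.~(\ref{ms}) and (\ref{strong}), this establishes properties (1) and (4).

We can now sharpen Eq.~(\ref{ssmall}). For $m_{Z'}<0.4$ GeV we have $F>0.96$. The $Z'$ width into neutrinos is at least $g'^2m_{Z'}/12\pi$, and its width into muons is at most $1.11$ times this value. Its other couplings are small by (c), so more than $45\%$ of its decays are invisible. Belle finds $B(\tau\to\mu+{\rm invisible\ boson})<3.1\times10^{-4}$ in this mass range \cite{belle2}. That search assumed spin zero, but the muon energy is the same for spin one, and the decay of an unpolarized tau is isotropic in both cases. Equation~(\ref{two}) gives $s^2<1.1\times10^{-9}$, which establishes property (2).

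Property (3) follows from neutrino propagation. Mass mixing between $Z$ and $Z'$ is known to produce a flavour-dependent potential in matter \cite{nsi}. In our class this potential is, in units of the usual $\sqrt2G_FN_e$,
\begin{equation}
\epsilon=-\frac{\bar q}{2\sigma^2}\,\frac{N_n}{N_e}\,T_L ,
\label{eps}
\end{equation}
where $N_n$ and $N_e$ are the neutron and electron densities (see the appendix). It is independent of $g'$, of the kinetic mixing and of $m_{Z'}$, as long as the range of the force is short compared with the radius of the Earth. IceCube finds $|\epsilon_{\tau\tau}-\epsilon_{\mu\mu}|<0.042$ \cite{icecube}. Since $T_L$ is diagonal to high accuracy and $N_n\simeq N_e$, we need $|\bar q|\lesssim0.04\,\sigma^2$.

If the nonzero charges of the doublets with VEVs all had the same sign, we would have $\sigma^2\le\sum_iq_i^2|n_i|^2\le2|\bar q|$. This violates the limit by a factor of twelve. Both signs must therefore occur, in addition to the neutral doublet that gives mass to the quarks. In particular, the two-doublet version mentioned by FHLV is ruled out.

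We now show that the remaining corner is not empty and that Eq.~(\ref{main}) cannot be appreciably improved. Take doublets $\phi_{1,2,3,4}$ with charges $0,2,-2,0$. Let $\phi_1$ give mass to all the charged fermions, and let the other Yukawa couplings be tiny. Define
\begin{equation}
X_i=\phi_i^\dagger\phi_i-u_i^2,\qquad
P_{ij}=(\phi_i^\dagger\phi_i)(\phi_j^\dagger\phi_j)-|\phi_i^\dagger\phi_j|^2\ge0,
\end{equation}
with $u_1^2=(1-w)v^2/2$ and $u_2^2=u_3^2=wv^2/4$. Consider the potential
\begin{eqnarray}
V&=&\lambda_1(X_1-t\,\phi_4^\dagger\phi_4)^2+\lambda_2(X_2+X_3)^2
+M^2\phi_4^\dagger\phi_4+\lambda_3(\phi_4^\dagger\phi_4)^2\nonumber\\
&&+\ \lambda_4\left(2P_{12}+2P_{13}+|\phi_1^\dagger\phi_2-\phi_3^\dagger\phi_1|^2\right),
\label{pot}
\end{eqnarray}
with all parameters positive. The part without $\phi_4$ is a special case of the FHLV potential. Oppositely charged doublets were also used in Refs.~\cite{mrr,kikuchi}. Every term is non-negative, and up to a gauge transformation $V$ vanishes only at $\langle\phi^0_{1,2,3}\rangle=u_{1,2,3}$, $\langle\phi_4\rangle=0$. This point is therefore the global minimum. It has $\bar q=0$, $\sigma^2=4w$ and $K=1/w$.

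Write $\phi_i^0=u_i+(H_i+i\eta_i)/\sqrt2$ and $H_\pm=(H_2\pm H_3)/\sqrt2$, and define $\eta_\pm$ in the same way. The quadratic terms for these fields are
\begin{equation}
2\lambda_1u_1^2H_1^2+4\lambda_2u_2^2H_+^2
+\lambda_4\left[u_1^2H_-^2+(u_1\eta_+-\sqrt2u_2\eta_1)^2\right].
\end{equation}
Thus $h=H_1$ is a mass eigenstate, and $H_+$ has squared mass $2\lambda_2wv^2$. The field $H_-$ and the physical pseudoscalar have squared masses $\lambda_4(1-w)v^2$ and $\lambda_4v^2$. The $P_{ij}$ terms give each of these two a degenerate charged partner, so there is no custodial mass splitting.

The vector $y$ points along $H_+$, so $y_h=0$. The vertices $hZZ'$ and $hH_+H_+$ also vanish. If the remaining scalars are heavy, $h$ has no new two-body decay, and
\begin{equation}
1-\tilde\kappa^2=w=\frac1K,\qquad f=2v\sqrt{1-\tilde\kappa^2}.
\end{equation}
This saturates Eq.~(\ref{main}) up to the relative correction $\gamma w$, where $\gamma\simeq0.013$ for a light $Z'$. At $\tilde\kappa=0.93$ it gives $f=181$ GeV, close to the bound (\ref{strong}).

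The fourth doublet is included for the sake of $h\to\gamma\gamma$. The two charged scalars just mentioned do not decouple from this decay \cite{das}, and by themselves they would lower its rate by about $20\%$. For small $w$ the amplitude is proportional to
\begin{equation}
-6.5+2A_0\!\left(\frac{m_h^2}{4\lambda_4v^2}\right)
-\frac{t\,m_h^2}{2M^2}\,A_0\!\left(\frac{m_h^2}{4M^2}\right),
\qquad A_0(x)=\frac{\arcsin^2\!\sqrt x-x}{x^2},
\end{equation}
where $-6.5$ is the SM value. The last term is the usual contribution of a doublet without a VEV \cite{inert}. For $\lambda_4=2.6$, $M=m_h$ and $t=3.5$, the two new terms are $+0.68$ and $-0.68$.

As an example, take these values with $\lambda_1=0.13$, $\lambda_2=1$, $w=0.02$ and $g'=3\times10^{-4}$. Then $f=70$ GeV, $m_{Z'}=21$ MeV, $m_{H_+}=49$ GeV, $\tilde\kappa=0.99$ and $0<\Delta a_\mu<1.2\times10^{-9}$. The interchange $\phi_2\leftrightarrow\phi_3$, $\mu\leftrightarrow\tau$, $Z'\to-Z'$ is broken only by lepton Yukawa couplings. It keeps the gauge boson mixing small, with $|b_{L,R}|\simeq(2\alpha_{\rm em}/3\pi)\ln(m_\tau/m_\mu)=0.004$. The example therefore passes every constraint used above.

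We claim no more for this example than that. The absence of a term $X_1(X_2+X_3)$ in Eq.~(\ref{pot}) is a tuning, neutrino masses must be supplied separately, and we have not examined direct searches for the new scalars.

To conclude, a light $Z'$ boson whose mass comes only from doublets must deplete the 125 GeV Higgs signal by at least the amount in Eq.~(\ref{main}). For the leptonic $Z'$ of FHLV, this leaves only an almost exactly flavour-conserving, vector-like $L_\mu-L_\tau$ boson below $0.4$ GeV. Dropping the discrete symmetry or adding doublets opens no other region. The weakest steps are the vector-like exclusions from $0.4$ GeV to a few GeV and above 60 GeV, which in the least favourable case rest on discrepancies of two to three standard deviations. The surviving models can be tested however small $g'$ is, because the upper bounds on $m_{Z'}/g'$ and on the mass of the second scalar both shrink as $\sqrt{1-\tilde\kappa^2}$. A limit $\tilde\kappa>0.998$ would bring them down to about 32 GeV and 64 GeV.

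\vskip 1.5cm
\leftline{\bf Appendix: Gauge boson mixing and other details}

\vskip 0.5cm
\leftline{\bf The neutral gauge bosons:}
\vskip 0.5cm

Let $X$ be the U(1)$'$ gauge field with its coupling constant absorbed, and leave any kinetic mixing in the kinetic terms. Define
\begin{equation}
a_1=v\left[\tfrac12(g_2W^3-g_1B)-\bar qX\right],\qquad a_2=fX .
\end{equation}
The field $\phi_i^0$ couples to $-a_1/v+(q_i-\bar q)a_2/f$, so the mass term is $(a_1^2+a_2^2)/2$. In terms of canonically normalized mass eigenstates it must also equal $(m_Z^2Z^2+m_{Z'}^2Z'^2)/2$. Hence, for any kinetic mixing, there is an angle $\psi$ such that
\begin{equation}
a_1=\cos\psi\,m_ZZ+\sin\psi\,m_{Z'}Z',\qquad
a_2=-\sin\psi\,m_ZZ+\cos\psi\,m_{Z'}Z'.
\end{equation}
It follows that $G_{ii}=g'[(q_i-\bar q)\cos\psi-\sigma\sin\psi]$. With Eq.~(\ref{sums}), this gives the first relation in Eq.~(\ref{Ksig}).

A fermion with isospin $I_3$, electric charge $Q$ and U(1)$'$ charge matrix $T$ couples to
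\begin{equation}
\frac{2a_1}{v}I_3+\frac{a_2}{f}(T+2\bar qI_3)+g_1BQ .
\label{cov}
\end{equation}
In units of $2m_Z/v$, the flavour-dependent part of its $Z$ coupling is $-T\sin\psi/2\sigma$. The measured difference $g_{L\mu}-g_{L\tau}=0.0004\pm0.0012$ \cite{lep} gives $|c_L\sin\psi|<0.003\,\sigma$. Normalizing to $Z\to e^+e^-$, we also have $B(Z\to\mu\tau)\ge0.53\,|s_L\sin\psi/2\sigma|^2$. The limit of $6.5\times10^{-6}$ on this decay \cite{zmt} gives $|s_L\sin\psi|<0.0071\,\sigma$. Adding in quadrature,
\begin{equation}
|\sin\psi|<0.008\,\sigma .
\end{equation}
We may therefore set $\cos\psi=1$, with an error of order $10^{-4}$. The $Z'$ component of Eq.~(\ref{cov}) is then Eq.~(\ref{int}), where $b$ is $2(\bar q+\sigma\sin\psi)I_3$ plus a multiple of $Q$. This gives $b_R-b_L=b_\nu=\bar q+\sigma\sin\psi$.

In $\tau\to3\mu$, $Z$ exchange adds $-2\sigma\sin\psi\,(I_3-s_W^2Q)$ to the factor $P(c+b)$. The addition is smaller than $0.016$ in magnitude, so the sum exceeds $0.78$, and its square exceeds $0.6$. In the trident process the $Z$ couplings of $\nu_\mu$ and $\mu$ each move by less than $0.0015$, which shifts $d_{L,R}$ by less than $0.003$.

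In uniform static matter the kinetic terms play no role, and each $a_i^0$ equals the density of its source in Eq.~(\ref{cov}). Ordinary matter carries neither electric nor U(1)$'$ charge, and its mean $I_3$ density is $(N_p-N_e-N_n)/4=-N_n/4$. Thus $a_2^0=-\bar qN_n/2f$, and the flavour-dependent neutrino potential is $T_La_2^0/f$. Dividing by $\sqrt2G_FN_e=N_e/v^2$ gives Eq.~(\ref{eps}).

\vskip 0.5cm
\leftline{\bf The magnetic moment:}
\vskip 0.5cm

Let $R=m_\tau/m_\mu=16.8$. In our notation, Eq.~(4) of Ref.~\cite{acds} reads
\begin{equation}
\delta=\sum_\pm\frac{|s_L\pm s_R|^2}{4}\int_0^1
\frac{x(1-x)(x-2\pm2R)+\frac12\rho x^2(R\mp1)^2(1-x\pm R)}
{(1-x)+\rho x(R^2-1)+\rho x^2}\,dx .
\end{equation}
The first term of the numerator is at most $2(R+1)x$ times the first term of the denominator in magnitude, and the same holds for the second terms. Each integral is thus bounded by $R+1$, and $|\delta|\le(R+1)s^2/2\le9s^2$.

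For $\rho<1/4$, partial fractions give
\begin{equation}
I_V=\frac{\beta_+J(\beta_-)-\beta_-J(\beta_+)}{\beta_+-\beta_-},\qquad
J(\beta)=-\frac{\ln(1-\beta)+\beta+\beta^2/2}{\beta^3},
\end{equation}
where $\beta_\pm=(1\pm\sqrt{1-4\rho})/2$. At $m_{Z'}=0.4$ GeV we have $\beta_+=0.9245$, $\beta_-=0.0755$, $J(\beta_+)=1.559$ and $J(\beta_-)=0.3534$, so that $I_V=0.246$.

\vskip 0.5cm
\leftline{\bf The scalar mass bound:}
\vskip 0.5cm

Regard $V$ as a function of the real components of $\Phi=\sqrt2\phi^0$, and let $V^{(k)}$ be its $k$th derivative at the vacuum. The curve $\Phi(\theta)=v\exp(i\theta G/m_{Z'})\,n$ lies in a gauge orbit, so the gradient of $V$ vanishes along it. At $\theta=0$ the tangent $\Phi'$ is the unit vector of the Goldstone boson eaten by the $Z'$, and $\Phi''=-y/v$. Differentiating the gradient once, twice and three times gives
\begin{eqnarray}
&V^{(2)}(\Phi',\,\cdot\,)=0,\qquad
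V^{(3)}(\Phi',\Phi',\,\cdot\,)+V^{(2)}(\Phi'',\,\cdot\,)=0,&\nonumber\\
&V^{(4)}(\Phi',\Phi',\Phi',\,\cdot\,)+3V^{(3)}(\Phi',\Phi'',\,\cdot\,)
+V^{(2)}(\Phi''',\,\cdot\,)=0.&
\end{eqnarray}
Inserting $\Phi'$ in the last relation and using the first two, we find the quartic self-coupling of the Goldstone boson,
\begin{equation}
\Lambda\equiv V^{(4)}(\Phi',\Phi',\Phi',\Phi')=3V^{(2)}(\Phi'',\Phi'')
=\frac{3}{v^2}\sum_jy_j^2m_j^2 .
\end{equation}
We now apply the argument of Lee, Quigg and Thacker \cite{lqt}. At high energy, and neglecting gauge couplings, the $J=0$ amplitude for elastic scattering of two longitudinal $Z'$ bosons is $-\Lambda/32\pi$. Requiring its magnitude to be at most $1/2$ gives Eq.~(\ref{unit}).

\end{document}
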